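\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Sg}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The Gaussian Marginal Problem for Infinitely Many Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symplectic eigenvalues, Gaussian states, the Schur-Horn theorem, diagonals of operators}
\subjclass[2020]{Primary: 47B15, Secondary: 15A42, 81P45}

\begin{abstract}
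We determine which sequences occur as the one-mode symplectic eigenvalues on the symplectic orbit of a bounded, positive, invertible operator. This solves the Gaussian quantum marginal problem for infinitely many modes, extending the finite dimensional theorem of Eisert, Tyc, Rudolph, and Sanders. We also extend the symplectic Schur-Horn theorem of Bhatia and Jain to all such operators.
\end{abstract}

\maketitle

\section{Introduction}

By Williamson's theorem, a real positive definite $2n\times 2n$ matrix $V$ is symplectically congruent to $\operatorname{diag}(s_1,s_1,\dots,s_n,s_n)$. The $s_i$ are its \emph{symplectic eigenvalues}. Its $2\times2$ diagonal blocks $V_i$ have symplectic eigenvalues $c_i(V)=\sqrt{\det V_i}$, which we call the \emph{marginals} of $V$. When $V$ is the covariance matrix of a Gaussian state of $n$ bosonic modes, the $s_i$ determine the spectrum of the state and $c_i(V)$ determines that of its $i$th mode. The Gaussian marginal problem asks which pairs of lists are compatible. For $s,c\in\R^n$, with nondecreasing rearrangements $s^\uparrow,c^\uparrow$, write $s\trianglelefteq c$ if
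\begin{align}
\sum_{j=1}^k c^\uparrow_j&\ge\sum_{j=1}^k s^\uparrow_j\qquad\text{for }1\le k\le n,\label{super}\\
\sum_{j=1}^n(c_j-s_j)&\ge 2(\max c-\max s).\label{last}
\end{align}

\begin{thm}[Eisert, Tyc, Rudolph, Sanders \cite{etrs}]\label{etrs}
Let $s,c\in(0,\infty)^n$. There is a positive definite matrix with symplectic eigenvalues $s$ and marginals $c$ if and only if $s\trianglelefteq c$.
\end{thm}

A constructive proof by two-mode operations is given in \cite{is}. Bhatia and Jain \cite{bj} showed that \eqref{super} alone is the answer when $c_i(V)$ is replaced by the geometric mean of the diagonal entries of $V_i$. These results are symplectic relatives of the Schur-Horn theorem \cite{horn} and of Paneitz's convexity theorem \cite{pan}.

The Schur-Horn theorem has a rich infinite dimensional theory. Neumann \cite{neu1,neu2} described closures of sets of diagonals. Exact descriptions are known for projections \cite{kad}, for operators with finite spectrum \cite{fs}, and for compact self-adjoint operators \cite{kw,lw,d1,d3}. For Thompson's theorem, which contains an inequality similar to \eqref{last}, see \cite{jlw}. On the symplectic side, Bhat and John \cite{bhj} extended Williamson's theorem to Hilbert space. Their normal form is used for Gaussian states of infinitely many modes in \cite{bjs} and studied further in \cite{jkt}. To our knowledge, the marginal problem and the symplectic Schur-Horn problem have remained open in this setting. We solve both for all bounded, positive, invertible operators.

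Let $I$ be a countable set and $\Hil=\ell^2(I)$, with standard basis $\{e_i\}$. We regard the complex space $\Hil$ also as a real Hilbert space, and write $L^T$ for the real adjoint. A bounded invertible real-linear operator $L$ is \emph{symplectic} if it preserves $\operatorname{Im}\ip{x}{y}$. For a positive invertible real-linear operator $V$, let $V_i$ be its compression to the real plane $\C e_i$, and let $c_i(V)=\sqrt{\det V_i}$. By \cite{bhj} and \cite[Corollary 2.10]{bjs}, $V=L^TDL$ with $L$ symplectic and $D$ complex-linear, positive, and invertible. Throughout, $D$ denotes such an operator. It need not have eigenvalues. The problem is to describe
\[
\Sg(D)=\big\{\{c_i(L^TDL)\}_{i\in I}: L\text{ symplectic}\big\}.
\]
Let $\Dg(D)$ be the set of ordinary diagonals $\{\ip{Df_i}{f_i}\}_{i\in I}$, where $\{f_i\}$ is an orthonormal basis. Unitaries are symplectic, so $\Dg(D)\subset\Sg(D)$ and both sets depend only on the unitary equivalence class of $D$. Inequalities between sequences are termwise.

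\begin{defn}\label{data}
Let $I$ be infinite and let $c$ be a bounded real sequence. Set
\[
\alpha=\min\spec_{\rm ess}(D),\qquad N=(\alpha-D)_+,\qquad P=(D-\alpha)_+ .
\]
The operator $N$ is compact. Let $\nu$ and $\pi$ list the positive eigenvalues of $N$ and $P$, and let $\gamma$ and $\kappa$ list the positive terms of $\alpha-c$ and $c-\alpha$. Each list is nonincreasing, is padded with zeros if finite, and is used only when its terms tend to $0$. Put
\[
\delta_n=\sum_{j=1}^n(\nu_j-\gamma_j),\qquad \sigma=\liminf_{n\to\infty}\delta_n,\qquad \Gamma=\sigma+\sum_{i\in I}(c_i-\alpha)_+ .
\]
The \emph{excess} is $\Delta=\Gamma-\tr P$ if $\Gamma<\infty$, and $\Delta=\infty$ otherwise. The pair $(D,c)$ is of
\begin{itemize}
\item \emph{type I} if $(\alpha-c_i)_+\to0$, $\inf_{n\ge1}\delta_n>0$, and either $\Gamma=\infty$, or $P$ is trace class and
\begin{equation}\label{tail}
\sigma+\sum_{j>n}\kappa_j\ge\sum_{j>n}\pi_j\qquad\text{for all }n\ge0;
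\end{equation}
\item \emph{type II} if $D\ge\alpha$, all $c_i>\alpha$, and $\sum_i(c_i-\alpha)=\infty$;
\item \emph{type III} if $D\ge\alpha$, all $c_i>\alpha$, $\sum_i(c_i-\alpha)<\infty$, $P$ is trace class, and $c-\alpha\ge p$ for some $p\in\Dg(P)$.
\end{itemize}
If $I$ is finite, the pair is of \emph{finite type} when \eqref{super} holds for the eigenvalues $s$ of $D$, and then $\Delta=\sum_i c_i-\tr D$.

A number $t\in[0,\infty]$ is \emph{admissible} for $(D,c)$ if
\begin{equation}\label{top}
t\ge2\big(\sup c-\|D\|\big),
\end{equation}
with strict inequality when $\sup c>\|D\|$ and $\|D\|$ is not an eigenvalue of $D$.
\end{defn}

\begin{thm}\label{main}
For a bounded real sequence $c=\{c_i\}_{i\in I}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $c\in\Sg(D)$.
\item[(ii)] There is $d\in\Dg(D)$ such that $d\le c$ and $\sum_i(c_i-d_i)$ is admissible for $(D,c)$.
\item[(iii)] There are a partition $I=I_*\cup\bigcup_kI_k$ and a decomposition $D\cong D_*\oplus\bigoplus_kD_k$, with countably many indices $k$ (possibly none), such that:
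\begin{itemize}
\item each $D_k$ is a scalar minus a positive compact operator, and $c|_{I_k}\in\Dg(D_k)$;
\item $I_*$ is empty, or $(D_*,c|_{I_*})$ is of one of the four types and its excess is admissible for it.
\end{itemize}
\end{enumerate}
\end{thm}

Condition (ii) is short, but it involves $\Dg(D)$, which is not yet known for every $D$; see \cite[Section 1]{d3}. Condition (iii) removes this dependence. Apart from explicit inequalities, it involves only diagonals of positive compact operators, and these are completely characterized by \cite{kw,lw,d3}.

Section 2 collects the results that we quote. Section 3 proves (i)$\Rightarrow$(ii) by means of a polar decomposition, and Section 4 proves (ii)$\Rightarrow$(iii). Section 5 constructs, for each type, an ordinary diagonal lying below $c$ by the full excess. Section 6 raises that diagonal to $c$ by a bounded symplectic operator. Section 7 contains the extension of the Bhatia-Jain theorem and some special cases.

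\section{Preliminaries}

We use two sufficient conditions for diagonals of compact operators. The first is due to Kaftal, Loreaux, and Weiss \cite{kw,lw}; see also \cite[Theorem 2.2]{d3}. The second is a special case of \cite[Theorem 10.1]{d1}.

\begin{thm}\label{klw}
Let $K$ be a positive compact operator on an infinite dimensional separable space, with eigenvalue list $\nu$. Let $g$ be a nonincreasing null sequence of positive numbers with $\sum g_j=\sum\nu_j\in(0,\infty]$ and $\sum_{j\le n}g_j\le\sum_{j\le n}\nu_j$ for all $n$. Suppose that $K$ is injective, or that for every $p\ge1$ we have $\sum_{j\le n+p}g_j\le\sum_{j\le n}\nu_j$ for all large $n$. Then $g\in\Dg(K)$.
\end{thm}

\begin{thm}\label{compact}
Let $A$ be a compact self-adjoint operator on an infinite dimensional separable space, and let $x$ be a real null sequence. Let $a^\pm$ and $x^\pm$ be the nonincreasing lists of the positive eigenvalues of $\pm A$ and the positive terms of $\pm x$, padded with zeros. Suppose that the sums $\sum_{j\le n}(a_j^+-x_j^+)$ and $\sum_{j\le n}(a_j^--x_j^-)$ are nonnegative for all $n$, and that their lower limits equal the same number in $(0,\infty)$. Then $x\in\Dg(A)$.
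\end{thm}

If \eqref{super} holds, then $c$ dominates a vector majorized by $s$ \cite[Chapter 5.A]{moa}. So Horn's theorem gives the following.

\begin{lem}\label{block}
If $(D,c)$ is of finite type, then $c\ge d$ for some $d\in\Dg(D)$.
\end{lem}

The next lemma lets us alter finitely many marginals at a time. Such alterations, followed by a splitting into direct summands, are used for ordinary diagonals in \cite{fs}.

\begin{lem}\label{move}
Let $V$ be positive, invertible, and real-linear, let $F\subset I$ be finite, and suppose $\{c_i(V)\}_{i\in F}\trianglelefteq\{c_i\}_{i\in F}$. Then there is a symplectic $L$, acting only on $\ell^2(F)$, such that $c_i(L^TVL)=c_i$ for $i\in F$. The other marginals are unchanged.
\end{lem}

\begin{proof}
The relation $\trianglelefteq$ is transitive. Apply both directions of Theorem \ref{etrs} to the compression of $V$ to $\ell^2(F)$.
\end{proof}

Finally, we can always arrange that $V_i$ is the scalar $c_i(V)$. Indeed, the matrices $(V_i/c_i(V))^{-1/2}$ have determinant $1$ and are uniformly bounded, so their direct sum is symplectic.

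\section{Necessity of domination}

Write a symplectic operator as $L=U+W$, with $U$ linear and $W$ conjugate-linear. Let $J$ be multiplication by the imaginary unit. The linear parts of the identities $L^TJL=J=LJL^T$ give
\begin{equation}\label{bog}
U^*U=1+W^TW,\qquad UU^*=1+WW^T.
\end{equation}
We write $vv^*$ for the operator $x\mapsto\ip{x}{v}v$.

\begin{lem}\label{polar}
Let $V=L^TDL$ and $t_i=\frac12\tr V_i$. There is $d\in\Dg(D)$ such that $d\le t$ and
\begin{equation}\label{hs}
\sum_i(t_i-d_i)=2\sum_i\|D^{1/2}We_i\|^2 .
\end{equation}
Moreover, if $V_k$ is scalar, then there is a unit vector $h$ with
\begin{equation}\label{one}
t_k\le\ip{Dh}{h}+\frac12\sum_i(t_i-d_i).
\end{equation}
\end{lem}

\begin{proof}
Put $R=D^{1/2}U$, $x_i=Re_i$, and $y_i=D^{1/2}We_i$. The quadratic form of $V$ at $ze_i$ equals
\[
\|zx_i+\bar zy_i\|^2=|z|^2(\|x_i\|^2+\|y_i\|^2)+2\operatorname{Re}\big(z^2\ip{x_i}{y_i}\big).
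\]
Hence $t_i=\|x_i\|^2+\|y_i\|^2$, and $V_i$ is scalar if and only if $x_i\perp y_i$. By \eqref{bog}, $R$ is invertible and
\begin{equation}\label{frame}
\sum_ix_ix_i^*=RR^*=D+\sum_jy_jy_j^* .
\end{equation}
Write $R=Q|R|$ with $Q$ unitary, and set $f_i=Qe_i$ and $d_i=\ip{Df_i}{f_i}$. Since $RR^*=QR^*RQ^*$, we have $\ip{RR^*f_i}{f_i}=\|x_i\|^2$. Therefore
\[
t_i-d_i=\|y_i\|^2+\sum_j|\ip{f_i}{y_j}|^2\ge0,
\]
and summing over $i$ gives \eqref{hs}.

If $V_k$ is scalar, then $h=x_k/\|x_k\|$ is orthogonal to $y_k$. Testing \eqref{frame} on $h$ gives $\|x_k\|^2\le\ip{Dh}{h}+\sum_{j\ne k}\|y_j\|^2$. Adding $\|y_k\|^2$ to both sides yields \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
We may assume that every $V_i$ is scalar, so that $t=c$. Then \eqref{one} gives \eqref{top} for the number $\sum_i(c_i-d_i)$. Suppose that this sum is finite and $\sup c>\|D\|$. Since $d_i\le\|D\|$, the supremum is attained at some $k$. Equality in \eqref{top} then forces $\ip{Dh}{h}=\|D\|$, so $\|D\|$ is an eigenvalue.
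\end{proof}

\section{Necessity of majorization}

In this section $\{f_i\}$ is an orthonormal basis and $d_i=\ip{Df_i}{f_i}\le c_i$. Part (c) of the next lemma adapts the decoupling at zero excess from \cite{d1}.

\begin{lem}\label{nec}
Let $I$ be infinite, $I_-=\{i:c_i<\alpha\}$, and $I_+=I\setminus I_-$.
\begin{enumerate}
\item[(a)] $(\alpha-c_i)_+\to0$, and $\delta_n\ge0$ for all $n$.
\item[(b)] If $\Gamma<\infty$, then $P$ is trace class, \eqref{tail} holds, and $\sum_i(c_i-d_i)\le\Delta$.
\item[(c)] If $\sigma=0$, then $c_i=d_i$ and $Pf_i=0$ for $i\in I_-$, and $Nf_i=0$ for $i\in I_+$.
\item[(d)] If $\sigma>0$ and some $\delta_n=0$, then there is a finite nonempty $F$ such that $c=d$ on $F$ and the span of $\{f_i\}_{i\in F}$ is spanned by eigenvectors for the $|F|$ lowest eigenvalues of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{id}
(c_i-d_i)+\ip{Pf_i}{f_i}=(c_i-\alpha)+\ip{Nf_i}{f_i},
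\end{equation}
whose left side is nonnegative, and Ky Fan's inequality $\sum_{i\in F}\ip{Nf_i}{f_i}\le\sum_{j\le|F|}\nu_j$. Together they give $\sum_{i\in F}(\alpha-c_i)\le\sum_{j\le|F|}\nu_j$ for every finite $F$. This proves (a).

Let $F_n\subset I_-$ index the $n$ smallest $c_i$, with $F_n=I_-$ if $|I_-|<n$. These sets can be taken increasing, with union $I_-$. Let $S\subset I_+$ be finite. The sum of the right side of \eqref{id} over $F_n\cup S$ is at most $\delta_n+|S|\nu_{n+1}+\sum_{i\in S}(c_i-\alpha)$. Letting $n\to\infty$ along a suitable subsequence gives
\begin{equation}\label{key}
\sum_{i\in I_-\cup S}\big((c_i-d_i)+\ip{Pf_i}{f_i}\big)\le\sigma+\sum_{i\in S}(c_i-\alpha).
\end{equation}
If $\Gamma<\infty$, letting $S$ increase to $I_+$ gives $\sum_i(c_i-d_i)+\tr P\le\Gamma$. Next let $G$ index the $n$ largest positive terms of $c-\alpha$, or all of them if there are fewer, and let $S$ increase to $I_+\setminus G$. Since $\sum_{i\notin G}\ip{Pf_i}{f_i}\ge\sum_{j>n}\pi_j$, we get \eqref{tail}. This proves (b).

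The first half of (c) is \eqref{key} with $S=\varnothing$. By \eqref{id}, $\sum_{i\in F_n}\ip{Nf_i}{f_i}\ge\sum_{j\le n}\gamma_j$. So for $k\in I_+$, Ky Fan's inequality on $F_n\cup\{k\}$ gives $\ip{Nf_k}{f_k}\le\delta_n+\nu_{n+1}$ for all $n$. This proves the second half.

For (d), take the largest $n$ with $\delta_n=0$. Then $\gamma_n\ge\nu_n\ge\nu_{n+1}>0$, so $|F_n|=n$. Summing \eqref{id} over $F_n$ shows that $c=d$ on $F_n$ and that Ky Fan's inequality is an equality for $F_n$. Hence the span of $\{f_i\}_{i\in F_n}$ is spanned by eigenvectors of $N$ for $\nu_1,\dots,\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
Call a nonempty set $G\subset I$ \emph{rigid} if $c=d$ on $G$, the closed span of $\{f_i\}_{i\in G}$ reduces $D$, and the restriction of $D$ to it is a scalar minus a positive compact operator. Consider collections of disjoint rigid sets whose union $G$ has the following property: no spectral point of $D$ on the span of $G$ exceeds any spectral point of $D$ on its orthogonal complement. This property passes to increasing unions, so there is a maximal such collection $\{I_k\}$. Let $I_*$ be the set of remaining indices, and $D_*$ the corresponding restriction of $D$. We may assume $I_*\ne\varnothing$.

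If $I_*$ is finite, the pair $(D_*,c|_{I_*})$ is of finite type by Schur's inequalities. Otherwise apply Lemma \ref{nec} to this pair. If $\sigma>0$, then (d) and maximality show that all $\delta_n>0$, so the pair is of type I by (a) and (b). If $\sigma=0$, then (c) shows that the span of $I_-$ reduces $D_*$, with $D_*=\alpha-N$ on it and $D_*\ge\alpha$ on its complement. By maximality $I_-=\varnothing$, and so $D_*\ge\alpha$. An index with $c_i=\alpha$ would give an eigenvector $f_i$ with eigenvalue $\alpha$, again contradicting maximality. By (b), the pair is of type II or III.

In every case the excess of $(D_*,c|_{I_*})$ is at least $\sum_{i\in I_*}(c_i-d_i)=\sum_{i\in I}(c_i-d_i)$. Also $\|D_*\|=\|D\|$. If this number is an eigenvalue of some $D_k$, then $D_*$ is scalar. So it is an eigenvalue of $D_*$ whenever it is an eigenvalue of $D$. Hence the excess is admissible.
\end{proof}

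\section{Sufficiency of majorization}

\begin{thm}\label{dom}
If $(D,c)$ is of type I, II, or III, then there is $d\in\Dg(D)$ with $d\le c$ and $\sum_i(c_i-d_i)=\Delta$.
\end{thm}

For type III this follows from the definition, since every diagonal of $P$ has sum $\tr P$. The other types need an elementary lemma.

\begin{lem}\label{slow}
If $t_n\ge0$, $t_n\to0$, and $\sup t_n<s$, then there is a positive nonincreasing sequence $a$ with $\sum a_j=s$ and $\sum_{j>n}a_j\ge t_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Choose $s=s_0>s_1>\cdots$ tending to $0$, with $s_1>\sup t_n$. Choose integers $0=k_0<k_1<\cdots$ growing so fast that $t_n\le s_j$ for $n\ge k_{j-1}$, and that the piecewise linear function $r$ with $r(k_j)=s_j$ is convex. Put $a_n=r(n-1)-r(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom} for type I with $\Delta<\infty$]
Here $D-\alpha$ is compact, and $\Delta\ge0$ by \eqref{tail}. Put $s=\sigma-\tr P$, so that $\Delta=s+\sum_j\kappa_j$.

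{\bf Case 1:} $s\le0$. Choose $x\ge0$ with $\sum_j(\kappa_j-x)_+=\Delta$, and let $d_i=\min(c_i,\alpha+x)$. We claim that
\begin{equation}\label{level}
\sum_{j\le n}\min(\kappa_j,x)\le\sum_{j\le n}\pi_j\qquad\text{for all }n.
\end{equation}
This is trivial if $x=0$. Otherwise let $n_0$ be the number of terms $\kappa_j>x$. For $n\ge n_0$ the left side is $\sum_{j\le n}\kappa_j-\Delta$, and \eqref{level} is \eqref{tail}. For $n<n_0$ the left side is $nx$, and \eqref{level} follows from the case $n_0$ because the right side is concave in $n$. The difference of the two sides tends to $\tr P-\sum_j\kappa_j+\Delta=\sigma$. The negative terms of $d-\alpha$ are those of $c-\alpha$. So Theorem \ref{compact} gives $d\in\Dg(D)$.

{\bf Case 2:} $s>0$. Let $\eta=\min(s,\inf\delta_n)$ and
\[
\varepsilon_n=\min\big(\eta/2,\sqrt{\nu_{\lceil n/2\rceil}}\big),\qquad t_n=(s-\delta_n)_++\varepsilon_n .
\]
Since $s\le\sigma$, Lemma \ref{slow} applies. Index the resulting sequence $a$ by $I$ in any way, and put $d_i=\min(c_i,\alpha)-a_i$. Then $\sum_i(c_i-d_i)=\Delta$. Let $g$ be the nonincreasing rearrangement of the positive sequence $\alpha-d$. We have
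\begin{equation}\label{gap}
\sum_{j\le n}g_j\le\sum_{j\le n}\gamma_j+s-t_n\le\sum_{j\le n}\nu_j-\varepsilon_n .
\end{equation}
For a fixed finite $S\subset I$ and $n>|S|$, we also have $\sum_{j\le n}g_j\ge\sum_{i\in S}a_i+\sum_{j\le n-|S|}\gamma_j$. Hence $\sum_{j\le n}(g_j-\gamma_j)\to s$, and
\[
\liminf_{n\to\infty}\sum_{j\le n}(\nu_j-g_j)=\sigma-s=\tr P .
\]
If $P\ne0$, Theorem \ref{compact} gives $d\in\Dg(D)$. If $P=0$, then $\sum g_j=\sum\nu_j$. For fixed $p$ and large $n$ we have $\varepsilon_{n+p}\ge\min(\eta/2,\sqrt{\nu_n})\ge p\nu_n$. So \eqref{gap} gives $\sum_{j\le n+p}g_j\le\sum_{j\le n}\nu_j$, and Theorem \ref{klw} applies to $N=\alpha-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom} when $\Delta=\infty$]
We may replace $D$ by a larger operator, since in any basis $D$ has the smaller diagonal. Round the part of the spectrum above $\alpha$ upward to the nearest point $\alpha+2^{-k}\|D\|$, $k\ge0$. This changes neither $\alpha$ nor $N$. So we may assume that $D$ has an orthonormal basis of eigenvectors. Eigenvalues are counted with multiplicity, and infinitely many of them lie in each neighborhood of $\alpha$. Put $M=\|D\|-\alpha+2$.

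A \emph{block} consists of $m$ eigenvalues and $m$ terms of $c$ such that all but at most one of the eigenvalues are at most the smallest of the terms, and the sum of the terms exceeds the sum of the eigenvalues by at least $1$. A block satisfies \eqref{super}, so Lemma \ref{block} applies to it. It therefore suffices to form infinitely many disjoint blocks and to find a diagonal below $c$ for what remains.

{\bf Case 1:} type II. Enumerate the eigenvalues and the terms of $c$, and form blocks one after another. Take the first unused eigenvalue. Take the first $m$ unused terms, with $m$ so large that their values $c_i-\alpha$ sum to at least $M$. Add $m-1$ unused eigenvalues that are at most the smallest of these terms and whose distances to $\alpha$ sum to at most $1$. This is a block, and the process exhausts both lists. We used only that the eigenvalues cluster at $\alpha$ and that $c-\alpha$ is positive and not summable.

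{\bf Case 2:} type I with $\sigma<\infty$. Let $\eta=\inf\delta_n$. Choose disjoint infinite families $E_0,E_1$ of eigenvalues whose distances to $\alpha$ have total sum less than $\eta/2$. Split $\{i:c_i>\alpha\}$ into infinite sets $G_0,G_1$ with $\sum_{i\in G_1}(c_i-\alpha)=\infty$.

Match the sequence $\{\min(c_i,\alpha)\}_{i\notin G_1}$ with the eigenvalues in $E_0$ and those below $\alpha$ that are not in $E_1$. For this pair $\inf\delta_n\ge\eta/2>\tr P$ and $\Gamma<\infty$. It is thus of type I with finite excess, which was treated above. The remaining eigenvalues include $E_1$, so the procedure of Case 1 arranges them and $c|_{G_1}$ into blocks.

{\bf Case 3:} type I with $\sigma=\infty$. Again let $\eta=\inf\delta_n$. Choose increasing $n_k$ such that $\delta_n\ge4k(M+1)$ for $n\ge n_k$. Since $\nu$ is null and not summable, there are disjoint finite families $E_k$ of eigenvalues below $\alpha$ such that
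\[
M\le\sum_{\la\in E_k}(\alpha-\la)\le M+1,\qquad \alpha-\la\le\frac{\eta}{2^{k+2}n_k}\quad\text{for }\la\in E_k .
\]
Let $\nu''$ list the numbers $\alpha-\la$, $\la\in\bigcup_kE_k$, in nonincreasing order, and let $\nu'$ list the other terms of $\nu$. Considering separately the $k$ with $n_k\le n$ and those with $n_k>n$, we get $\sum_{j\le n}\nu''_j\le\delta_n/4+\eta/4\le\delta_n/2$. Hence
\begin{equation}\label{half}
\sum_{j\le n}(\nu'_j-\gamma_j)\ge\delta_n/2\ge\sum_{j\le n}\nu''_j .
\end{equation}
Attach each eigenvalue $\ge\alpha$ to a different $E_k$. Complete each enlarged family to a block, using terms $c_i\ge\max E_k$ whose values $(\alpha-c_i)_+$ sum to at most $1$. Since $(\alpha-c_i)_+\to0$, this can be done with disjoint sets of terms and with an infinite set $I'$ of indices left over.

On the remaining eigenspaces, $\alpha-D$ is injective, positive, and compact, with eigenvalues $\nu'$. Index $\nu''$ by $I'$ and put $g_i=(\alpha-c_i)_++\nu''_i$. This sequence is positive, null, and not summable. By \eqref{half} and Theorem \ref{klw}, it is a diagonal of that operator. Since $\alpha-g_i\le c_i$, the proof is complete.
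\end{proof}

\section{Sufficiency of domination}

We now pass from ordinary diagonals to marginals. An infinite excess can be spread over finite sets of modes.

\begin{lem}\label{inf}
If $d\in\Dg(D)$, $d\le c$, and $\sum_i(c_i-d_i)=\infty$, then $c\in\Sg(D)$.
\end{lem}

\begin{proof}
We may assume $d_i=\ip{De_i}{e_i}$. Let $B=\sup_i(c_i-d_i)$. Partition $I$ into finite sets $F$ with $2B\le\sum_{i\in F}(c_i-d_i)\le3B$. Then $d|_F\trianglelefteq c|_F$. By Lemma \ref{move}, there is a symplectic $L_F=U_F+W_F$ on $\ell^2(F)$ that turns the $2\times2$ blocks of the compression $D_F$ into the scalars $c_i$. Applying \eqref{hs} to $D_F$ gives
\[
2\|W_F\|^2\le\|D^{-1}\|\Big(\sum_{i\in F}c_i-\tr D_F\Big)\le3B\|D^{-1}\|.
\]
By \eqref{bog}, the operators $L_F$ are uniformly bounded, and so are their inverses $-JL_F^TJ$. Thus $L=\bigoplus L_F$ is symplectic, and $L^TDL$ has marginals $c$.
\end{proof}

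For a finite excess we need to change infinitely many marginals at once, with exact control. This is possible when one mode, labelled $0\in I$, is an eigenvector.

\begin{lem}\label{boost}
Let $D=\la\oplus D'$ on $\C e_0\oplus e_0^\perp$, and let $d_i=\ip{De_i}{e_i}$. Suppose that $b_i\ge0$ for $i\ne0$ and $m=\sum b_i<\infty$. Then the sequence with terms $\la+m$ at $0$ and $d_i+b_i$ at $i\ne0$ belongs to $\Sg(D)$.
\end{lem}

\begin{proof}
Let $v=\sum\sqrt{b_i}\,e_i$, $A=D'+\la$, $\hat A=A+vv^*$, and $w=\hat A^{-1/2}v$. Since $A$ is positive and invertible, $\|w\|<1$. Define a complex-linear operator on $\C\oplus e_0^\perp$ by
\[
G(z,y)=\bigg(\frac{z+\ip{y}{w}}{\sqrt{1-\|w\|^2}},\ A^{-1/2}\big(zv+\hat A^{1/2}y\big)\bigg),
\]
and let $E=(-1)\oplus1$. Direct multiplication gives $GEG^*=E$, so $G$ is onto. If $G(z,y)=0$, then $y=-zw$ and $z(1-\|w\|^2)=0$. Hence $G$ is invertible and $G^*EG=E$.

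Let $C(z,y)=(\bar z,y)$. Then $\operatorname{Im}\ip{Cx}{Cx'}=\operatorname{Im}\ip{Ex}{x'}$, so $L=CGC$ is symplectic. As $C$ preserves the quadratic form of $D$, the $i$th block of $L^TDL$ is the scalar $\ip{DGe_i}{Ge_i}$. Finally, $D=(0\oplus A)-\la E$ gives
\[
\ip{DG(z,y)}{G(z,y)}=\|zv+\hat A^{1/2}y\|^2+\la|z|^2-\la\|y\|^2 .
\]
This equals $m+\la$ at $e_0$ and $d_i+b_i$ at $e_i$ for $i\neq0$.
\end{proof}

\begin{lem}\label{fin}
Let $D=\la\oplus D'$ and $c_0=\sup c$. Suppose that $d'\in\Dg(D')$ satisfies $d'_i\le c_i$ for $i\ne0$, and that
\[
t=c_0-\la+\sum_{i\ne0}(c_i-d'_i)
\]
satisfies $0<t<\infty$ and $t\ge2(c_0-\la)$. Then $c\in\Sg(D)$.
\end{lem}

\begin{proof}
Choose a finite $F\ni0$ with $m=\sum_{i\notin F}(c_i-d'_i)\le t/2$. Lemma \ref{boost} gives a sequence $c'\in\Sg(D)$ that equals $c$ off $F$, equals $d'$ on $F\setminus\{0\}$, and has $c'_0=\la+m$. By Lemma \ref{move}, it suffices to check that $c'|_F\trianglelefteq c|_F$.

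For $k<|F|$, the $k$ smallest terms of $c|_F$ can be chosen away from the index $0$, and there $c\ge c'$. This gives \eqref{super} for such $k$. The case $k=|F|$ and \eqref{last} follow from
\[
\sum_{i\in F}(c_i-c'_i)=t-2m\ge\max\big(0,\,2(c_0-c'_0)\big).\qedhere
\]
\end{proof}

The last lemma supplies the eigenvector without increasing the other diagonal entries.

\begin{lem}\label{defl}
Suppose that $\la=\|D\|$ is an isolated eigenvalue of finite multiplicity, $d\in\Dg(D)$, and $0\in I$. Then $D\cong\la\oplus D'$, and there is $d'\in\Dg(D')$ with $d'_i\le d_i$ for $i\ne0$ and $\sum_{i\ne0}(d_i-d'_i)=\la-d_0$.
\end{lem}

\begin{proof}
Let $\{f_i\}$ be a basis realizing $d$, let $B=\la-D$, and let $x\in\ker B$ be a unit vector. The operator $B^{1/2}$ is Fredholm of index $0$, and so is its restriction $T:f_0^\perp\to x^\perp$. Hence $T=Q|T|$ with $Q:f_0^\perp\to x^\perp$ unitary. On $x^\perp$ we have $B=TT^*+hh^*$, where $h=B^{1/2}f_0$. So for $i\ne0$,
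\[
\ip{BQf_i}{Qf_i}=\ip{Bf_i}{f_i}+|\ip{Qf_i}{h}|^2 .
\]
Since $\|h\|^2=\la-d_0$, the diagonal of $D|_{x^\perp}$ in the basis $\{Qf_i\}_{i\ne0}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii)$\Rightarrow$(i)]
Taking a direct sum with unitaries on the summands $D_k$, we may assume $I=I_*$. The finite type is Theorem \ref{etrs}. For the other types, Theorem \ref{dom} gives $d\in\Dg(D)$ with $d\le c$ and $\sum_i(c_i-d_i)=\Delta$. If $\Delta=0$, then $c=d$. If $\Delta=\infty$, then Lemma \ref{inf} applies. So assume $0<\Delta<\infty$. Then $c_i\to\alpha$ and $P$ is trace class.

We first arrange that $\sup c$ is attained. If it is not, then all $c_i<\alpha$ and the pair is of type I. Choose an index $0$ with $\alpha-c_0<\inf\delta_n$, and another index $k$. Replace $(c_0,c_k)$ by $(\alpha,\,c_k+c_0-\alpha)$. Each $\delta_n$ drops by at most $\alpha-c_0$, and for large $n$ it drops by $\gamma_{n+1}$. So the new pair is of type I, with the same $\sigma$, $\Delta$, and $\sup c$. Since $(\alpha,\,c_k+c_0-\alpha)\trianglelefteq(c_0,c_k)$, Lemma \ref{move} shows that it suffices to treat the new pair. Thus we may assume $c_0=\sup c\ge\alpha$, and we choose $d$ for this sequence.

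{\bf Case 1:} $P\ne0$. Then $\la=\|D\|$ is an isolated eigenvalue of finite multiplicity. For the sequence $d'$ from Lemma \ref{defl}, the number $t$ in Lemma \ref{fin} equals $\Delta$. Since $\Delta$ is admissible, that lemma gives $c\in\Sg(D)$.

{\bf Case 2:} $P=0$, so that $\|D\|=\alpha$. In type III we have $D=\alpha$, and Lemma \ref{fin} applies with $\la=\alpha$ and $d'_i=\alpha$. In type I we choose an eigenvalue $\la$ with
\[
\alpha-\la<\inf\delta_n\qquad\text{and}\qquad\Delta\ge2(c_0-\la).
\]
If $\alpha$ is an eigenvalue, take $\la=\alpha$. Otherwise the eigenvalues increase to $\alpha$ and $\Delta>2(c_0-\alpha)$, by admissibility if $c_0>\alpha$ and because $\Delta>0$ if $c_0=\alpha$. Then any eigenvalue close enough to $\alpha$ will do.

Write $D\cong\la\oplus D'$. In passing to $(D',\{c_i\}_{i\ne0})$, each $\delta_n$ drops by at most $\alpha-\la$, and $\sigma$ drops by exactly $\alpha-\la$. So this pair is of type I, with excess $\Delta-(c_0-\la)$. Theorem \ref{dom} gives $d'\in\Dg(D')$ for which Lemma \ref{fin} applies with $t=\Delta$.
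\end{proof}

\section{Applications of the main result}

We begin with the infinite dimensional form of the Bhatia-Jain theorem. The entries of $V_i$ refer to the real basis $e_i,Je_i$.

\begin{thm}\label{sh}
For a bounded real sequence $c$ the following are equivalent.
\begin{enumerate}
\item[(a)] For some $V=L^TDL$, each $c_i$ is the geometric mean of the diagonal entries of $V_i$.
\item[(b)] For some $V=L^TDL$, each $c_i$ is the arithmetic mean of the diagonal entries of $V_i$.
\item[(c)] $c\ge d$ for some $d\in\Dg(D)$.
\item[(d)] Theorem \ref{main}(iii) holds with the admissibility requirement omitted.
\end{enumerate}
\end{thm}

\begin{proof}
Both means are at least $c_i(V)$, so (a) and (b) each imply (c) by Theorem \ref{main}. Assume (c), with $d_i=\ip{De_i}{e_i}$, and let
\[
S_i=\frac1{d_i}\begin{pmatrix}c_i&\sqrt{c_i^2-d_i^2}\\ \sqrt{c_i^2-d_i^2}&c_i\end{pmatrix}.
\]
These positive matrices are uniformly bounded and have determinant $1$. So $L=\bigoplus S_i^{1/2}$ is symplectic, and $L^TDL$ has blocks $d_iS_i$. This gives (a) and (b). The construction in Section 4 proves (c)$\Rightarrow$(d). Theorem \ref{dom} and Lemma \ref{block} prove the converse.
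\end{proof}

The next corollary covers every nonscalar $D$ without isolated eigenvalues of finite multiplicity. In particular, when $D$ has two eigenvalues of infinite multiplicity, the integer obstruction in Kadison's theorem \cite{kad} disappears.

\begin{cor}
Suppose that $D\ge\alpha$ and $D-\alpha$ is not trace class. A bounded sequence $c$ belongs to $\Sg(D)$ if and only if
\[
c\ge\alpha,\qquad \sum_i(c_i-\alpha)=\infty,\qquad |\{i:c_i=\alpha\}|\le\dim\ker(D-\alpha).
\]
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main}(ii), since $\sum_i(d_i-\alpha)=\tr(D-\alpha)$ and $d_i=\alpha$ forces $f_i\in\ker(D-\alpha)$. For sufficiency, split off one eigenvector for each term equal to $\alpha$, leaving infinitely many if the kernel is infinite dimensional. The remaining pair is of type II.
\end{proof}

With the vacuum normalized to have covariance $1$, pure Gaussian states correspond to $D=1$. States with finitely many mixed normal modes correspond to finite rank perturbations of $1$.

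\begin{cor}
Let $I$ be infinite and $D=1+P$, with $P$ positive and of finite rank. A bounded sequence $c$ belongs to $\Sg(D)$ if and only if $c\ge1$ and either $\sum_i(c_i-1)=\infty$, or
\[
\sum_{j>n}\kappa_j\ge\sum_{j>n}\pi_j\quad\text{for all }n\ge0
\qquad\text{and}\qquad
\sum_j(\kappa_j-\pi_j)\ge2(\kappa_1-\pi_1).
\]
In particular, the marginals of pure Gaussian states with bounded covariance are exactly the bounded sequences $c\ge1$ with $\sum_i(c_i-1)\ge2\sup_i(c_i-1)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main}(ii) and Lemma \ref{nec}. If the sum diverges, split off the terms equal to $1$ as above to obtain type II. Otherwise choose $x\ge0$ with $\sum_j(\kappa_j-x)_+=\Delta$, and let $d_i=\min(c_i,1+x)$. The proof of \eqref{level} shows that $d-1$ is majorized by $\pi$, with equal sums. By Horn's theorem or Theorem \ref{klw}, its positive terms form a diagonal of $P$ restricted to a reducing subspace, and its zero terms can be placed in $\ker P$. So Theorem \ref{main}(ii) holds.
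\end{proof}

Our last example shows that the strict inequality in the definition of admissibility cannot be dropped.

\begin{ex}
Let $D$ be diagonal with eigenvalues $2-2^{-j}$, $j\ge1$, and let $c=(2+s,2,2,\dots)$ with $s>0$. Then $\alpha=\|D\|=2$ and $\delta_n=1-2^{-n}$, so the pair is of type I with $\Delta=1+s$. Since $2$ is not an eigenvalue, Theorem \ref{main} and Lemma \ref{nec}(b) show that $c\in\Sg(D)$ if and only if $s<1$. Thus $\Sg(D)$ is not closed, even under changes of a single term. For $D\oplus2$ the condition becomes $s\le1$.
\end{ex}

\end{document}
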